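\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{\textbf{Stable diffusion equations with singular forcing:\\
a proof by the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the well-posedness and H\"older regularity
theorems of de Pablo, Quir\'os and Rodr\'iguez for $\partial_tu+\LL u=\LL f$,
where $\LL$ is a symmetric stable operator. Singular integrals and decay
estimates for the heat kernel are replaced by one application of the maximum
principle to a mollified increment of $u$. The proof covers every nondegenerate
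spectral measure and needs no regularity of $f$ in time. A separate example
shows that the weight defining the uniqueness class must be adapted to $\LL$.
\end{abstract}

\noindent\textit{Mathematics Subject Classification.} 35R11, 35B65, 35B50, 35A02.\\
\textit{Keywords and phrases.} Stable operators, singular forcing, maximum
principle, H\"older estimates.

\section{Introduction and main results}

This note contains a short proof that the Cauchy problem
\begin{equation}\label{eq:main}
\partial_tu+\LL u=\LL f\quad\text{in }Q=\R^N\times(0,\infty),
\qquad u(\cdot,0)=u_0,
\end{equation}
is well posed, and that its solution inherits the H\"older regularity of $f$,
although $\LL f$ is merely a distribution. These are the main results,
Theorems~1.1 and~1.2, of de Pablo, Quir\'os and Rodr\'iguez~\cite{PQR}.

The operator has order $\sigma\in(0,2)$ and is given by
\begin{equation}\label{eq:operator}
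\LL v(x)=\int_{\R^N}\Big(v(x)-\frac{v(x+y)+v(x-y)}2\Big)\,d\nu(y),
\qquad d\nu(r\theta)=\frac{dr}{r^{1+\sigma}}\,d\mu(\theta).
\end{equation}
The spectral measure $\mu$ is a finite nonnegative measure on
$\mathbb S^{N-1}$ whose support spans $\R^N$; equivalently,
$\inf_{|\xi|=1}\int|\xi\cdot\theta|^\sigma d\mu(\theta)>0$. Symmetrizing $\mu$
does not change $\LL$, so we take $\mu$ even. We write $\nu_1$ for the
restriction of $\nu$ to $\{|y|>1\}$, which is a finite measure.

Solutions are sought in a weighted space $L_\omega=L^1(\R^N,\omega\,dx)$. We
call a weight $\omega\in C^2(\R^N)$ \emph{admissible} if it is positive and
integrable, tends to zero at infinity, and satisfies
\begin{equation}\label{eq:weight}
|\nabla\omega|+|D^2\omega|+\nu_1*\omega\le C\omega .
\end{equation}
Such weights exist for every $\mu$ (Lemma~\ref{lem:weights}), and $L_\omega$
contains $L^p(\R^N)$ for all $1\le p\le\infty$. Fix any one of them. A
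\emph{very weak solution} of~\eqref{eq:main} is a function
$u\in L^1_{\rm loc}([0,\infty);L_\omega)$ such that
\begin{equation}\label{eq:weak}
\int_Qu\,\partial_t\zeta+\int_{\R^N}u_0\,\zeta(\cdot,0)=\int_Q(u-f)\LL\zeta
\qquad\text{for all }\zeta\in C_c^\infty(\overline Q).
\end{equation}
The regularity of the data is measured by the spatial seminorm
\[
[v]_\alpha=\sup_t\,\sup_{x\ne y}\frac{|v(x,t)-v(y,t)|}{|x-y|^\alpha}.
\]
As in~\cite{PQR}, $C^\alpha_\sigma$ denotes the class of functions with
$|v(x,t)-v(y,s)|\le C(|x-y|^\alpha+|t-s|^{\alpha/\sigma})$.

\begin{Theorem}\label{th:main}
Let $u_0\in L^p(\R^N)$, $1\le p\le\infty$, and let $f\in L^\infty(Q)$ satisfy
$[f]_\alpha<\infty$ for some $\alpha\in(0,1)$. Then~\eqref{eq:main} has exactly
one very weak solution $u$. It does not depend on $\omega$, and it is bounded in
$\R^N\times[\tau,T]$ whenever $0<\tau<T<\infty$.
\end{Theorem}

\begin{Theorem}\label{th:regularity}
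Assume in addition that $\alpha<\min\{\sigma,1\}$. Then
$u\in C^\alpha_\sigma(\R^N\times[\tau,\infty))$ for every $\tau>0$. If
$[u_0]_\alpha<\infty$, then $u\in C^\alpha_\sigma(Q)$ and
\[
|u(x,t)-u(y,s)|\le C\big([u_0]_\alpha+[f]_\alpha\big)
\big(|x-y|^\alpha+|t-s|^{\alpha/\sigma}\big),\qquad C=C(N,\sigma,\mu,\alpha).
\]
\end{Theorem}

In~\cite{PQR} the function $f$ is also H\"older continuous in time, and the
regularity theorem carries an extra hypothesis on the heat kernel, which is
checked there for certain families of operators. We need neither assumption.
The condition on $u_0$ is clearly necessary for regularity up to $t=0$; the
proof in~\cite{PQR} is written for $u_0=0$.

The uniqueness class calls for a comment. The weight used in~\cite{PQR} is, up
to equivalence,
\[
\rho(x)=(1+|x|^2)^{-(N+\sigma)/2}.
\]
This choice rests on the bound $\LL\zeta=O(\rho)$ for test functions, which is
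what makes~\eqref{eq:weak} meaningful throughout $L_\rho$. Whenever that bound
holds, $\rho$ is admissible (Lemma~\ref{lem:weights}), and
Theorem~\ref{th:main} gives uniqueness in exactly the class of~\cite{PQR}. But
the bound can fail: if $\LL=\sum_j(-\partial_{x_j}^2)^{\sigma/2}$ and $N\ge2$,
then $\LL\zeta$ may decay only like $|x|^{-1-\sigma}$ along the axes. One might
keep $\rho$ and simply require the integrals in~\eqref{eq:weak} to converge.
With that reading uniqueness is false, so some adaptation of the class is
unavoidable.

\begin{Proposition}\label{pro:example}
Let $N=2$ and let the atoms of $\mu$ be dense in $\mathbb S^1$. There is a
smooth nonzero $u\in L^\infty((0,\infty);L_\rho)$ which
satisfies~\eqref{eq:weak} with $u_0=0$ and $f=0$, all the integrals being
absolutely convergent.
\end{Proposition}

Let us review the methods available so far. Following the treatment of the
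fractional Laplacian in~\cite{VPQR}, the paper~\cite{PQR} writes $u$ as a
principal value integral against $\LL P$, where $P$ is the heat kernel. It then
combines decay estimates of Pruitt and Taylor~\cite{PT} and
G\l owacki~\cite{G} with a cancellation property and a splitting of space-time
into three regions. Schauder estimates for general stable operators have been
obtained by blow-up and a Liouville theorem~\cite{FR}, from integral bounds on
the derivatives of $P$~\cite{CMP}, and from bounds on the Littlewood--Paley
blocks of $P$~\cite{HWW}. Bounds of the last two kinds can also serve to remove
the extra hypothesis of~\cite{PQR}, so our contribution lies in the proof rather
than in this generality. The closest work is that of Li and Zhao~\cite{LZ}, on
equations with drift and $\sigma<1$, which also relies on a maximum principle.
It uses a dyadic and conic decomposition in frequency, a compactness lemma for
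band-limited functions, and the Besov description of H\"older spaces.

None of these tools appears below. The increment $w=u(\cdot+h)-u$ satisfies
\begin{equation}\label{eq:telescope}
w(x)+w(x+h)=u(x+2h)-u(x).
\end{equation}
Since $2^\alpha<2$, the two terms on the left cannot both come close to the
largest value allowed by the H\"older seminorm. Hence a nearly extremal
increment drops by a definite amount between its maximum point $x_0$ and
$x_0+h$. If $h$ lies in the support of $\nu$, this makes $\LL w(x_0)$ large,
whereas the equation bounds $\LL w(x_0)$ from above.

The ingredients have a history. Telescoping a nearly maximal increment is the
device in the classical proof of the Choquet--Deny theorem~\cite{CD}.
Brandt~\cite{B} derived Schauder estimates from the maximum principle for
differences. Lower bounds for the fractional Laplacian of derivatives and
increments appear in~\cite{CV,CTV}. Mollifying at a small multiple of the scale
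and absorbing the error is Trudinger's method~\cite{T}, and the passage from
space to time regularity is Kruzhkov's~\cite{K}. Uniqueness is proved by
duality, as in~\cite{BPSV,PQR}. Weights with $|\LL\omega|\le C\omega$ are used
in~\cite{BV}, and uniqueness classes weighted by the heat kernel
in~\cite{GQSV}.

\medskip
\noindent\textsc{Organization of the paper.}
Section~\ref{sec:estimates} contains the key estimate. We deal with uniqueness
and the initial datum in Section~\ref{sec:homogeneous}, and complete the proof
of both theorems in Section~\ref{sec:forcing}. The only result quoted in these
sections, beyond basic analysis, is the L\'evy--Khintchine theorem.
Proposition~\ref{pro:example}, which plays no role in the proof, is established
in Section~\ref{sec:example}.

\section{Estimates for increments}\label{sec:estimates}

From now on $0<\alpha<\min\{\sigma,1\}$. This is no restriction in
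Theorem~\ref{th:main}, because the H\"older exponent of a bounded function may be
lowered. Fix an even nonnegative $\eta\in C_c^\infty(B_1)$ with integral one, and
let $\eta_r=r^{-N}\eta(\cdot/r)$. Convolutions act on the space variable. Clearly
\begin{equation}\label{eq:mollify}
|v-\eta_r*v|\le[v]_\alpha r^\alpha .
\end{equation}

\subsection{Increments in space}

We say that $u$ is \emph{regular} in $\R^N\times[0,T]$ if it is smooth with
bounded derivatives and tends to zero as $|x|\to\infty$, uniformly in $t$.

\begin{Theorem}\label{th:key}
Let $u$ be regular in $\R^N\times[0,T]$, with $u(\cdot,0)=0$ and
\begin{equation}\label{eq:hyp}
|(\partial_t+\LL)(\eta_r*u)|\le Kr^{\alpha-\sigma}\qquad\text{for all }r>0.
\end{equation}
Then $[u]_\alpha\le CK$, with $C=C(N,\sigma,\mu,\alpha)$.
\end{Theorem}

\begin{proof}
Choose a basis $e_1,\dots,e_N$ of $\R^N$ in the support of $\mu$, and let
$M<\infty$ be the least constant such that
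\[
|u(x+re_i,t)-u(x,t)|\le Mr^\alpha\qquad\text{for all }x,\ t,\ i\text{ and }r>0.
\]
Moving along one basis vector at a time we get $[u]_\alpha\le AM$, where $A$
depends only on the basis and on $\alpha$. Fix $\delta\in(0,1)$ so small that
$\gamma:=2^{\alpha-1}+3A\delta^\alpha<1$, and put
$\kappa=\min_i\nu(B_\delta(e_i))$. The choice of the basis ensures that
$\kappa>0$.

Given $r>0$ and $i$, set
\[
v=\eta_{\delta r}*u,\qquad w(x,t)=v(x+re_i,t)-v(x,t).
\]
The increments of $v$ obey the same bounds as those of $u$. Hence
$[w]_\alpha\le2AM$ and, by~\eqref{eq:telescope},
$w(x,t)+w(x+re_i,t)\le M(2r)^\alpha$. Therefore
\begin{equation}\label{eq:pair}
w(x,t)+w(x+y,t)\le S:=(2^\alpha+2A\delta^\alpha)Mr^\alpha
\qquad\text{for }y\in B:=B_{\delta r}(re_i).
\end{equation}

Suppose that $W=\sup w$ is positive. Then it is attained at a point $(x_0,t_0)$
with $t_0>0$, and $\partial_tw(x_0,t_0)\ge0$. By~\eqref{eq:hyp} and the evenness
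of $\nu$,
\[
2K(\delta r)^{\alpha-\sigma}\ge\LL w(x_0,t_0)
=\int_{\R^N}\big(W-w(x_0+y,t_0)\big)\,d\nu(y)\ge\nu(B)\,(2W-S).
\]
In the last step we discarded the nonnegative integrand outside $B$ and
used~\eqref{eq:pair} inside. Since $\nu(B)\ge\kappa r^{-\sigma}$ by homogeneity,
we obtain
\[
W\le S/2+\kappa^{-1}\delta^{\alpha-\sigma}Kr^\alpha,
\]
which is also true if $W=0$. Now~\eqref{eq:mollify} gives
\[
u(x+re_i,t)-u(x,t)\le W+2AM(\delta r)^\alpha
\le\big(\gamma M+\kappa^{-1}\delta^{\alpha-\sigma}K\big)r^\alpha .
\]
The same holds for $-u$. Thus
$M\le\gamma M+\kappa^{-1}\delta^{\alpha-\sigma}K$, and the result follows because
$\gamma<1$.
\end{proof}

\subsection{The forcing term and increments in time}

The next lemma shows that a right-hand side $\LL f$ leads to~\eqref{eq:hyp}, and
that regularity in time follows from regularity in space.

\begin{Lemma}\label{lem:time}
{\rm(i)} If $[v]_\alpha<\infty$, then
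$|\LL(\eta_r*v)|\le C[v]_\alpha r^{\alpha-\sigma}$ for all $r>0$.

{\rm(ii)} Let $I$ be an interval. If the mollifications $\eta_r*u$ are $C^1$ in
time and satisfy~\eqref{eq:hyp} in $\R^N\times I$, then
$|u(x,t)-u(x,s)|\le C(K+[u]_\alpha)|t-s|^{\alpha/\sigma}$ for $s,t\in I$.
\end{Lemma}

\begin{proof}
(i) We have $[\eta_r*v]_\alpha\le[v]_\alpha$ and, since $D^2\eta_r$ has integral
zero, $|D^2(\eta_r*v)|\le C[v]_\alpha r^{\alpha-2}$. As $\alpha<\sigma<2$,
\[
|\LL(\eta_r*v)|\le C[v]_\alpha\int_0^\infty
\min\{r^{\alpha-2}s^2,s^\alpha\}\frac{ds}{s^{1+\sigma}}
\le C[v]_\alpha r^{\alpha-\sigma}.
\]

(ii) By (i), $|\partial_t(\eta_r*u)|\le C(K+[u]_\alpha)r^{\alpha-\sigma}$.
Together with~\eqref{eq:mollify} this gives
\[
|u(x,t)-u(x,s)|\le2[u]_\alpha r^\alpha+C(K+[u]_\alpha)r^{\alpha-\sigma}|t-s|.
\]
Take $r=|t-s|^{1/\sigma}$.
\end{proof}

\section{The homogeneous problem}\label{sec:homogeneous}

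The symbol of $\LL$ is
$m(\xi)=\int(1-\cos(\xi\cdot y))\,d\nu(y)=c\int|\xi\cdot\theta|^\sigma d\mu(\theta)$,
which is comparable to $|\xi|^\sigma$. The L\'evy--Khintchine
theorem~\cite[Theorem~8.1]{S} says that $e^{-tm}$ is the Fourier transform of a
probability measure. By Fourier inversion this measure has, for $t>0$, an even
density $P_t\le Ct^{-N/\sigma}$, and $P_t*P_s=P_{t+s}$. We will use the
identities
\begin{align}
P_t*v&=v-\int_0^tP_s*\LL v\,ds,&&v\in C^2_b(\R^N),\label{eq:generator}\\
\zeta(\cdot,0)&=-\int_0^\infty P_s*(\partial_t\zeta-\LL\zeta)(\cdot,s)\,ds,
&&\zeta\in C_c^\infty(\overline Q).\label{eq:duhamel}
\end{align}
For test functions both follow by taking Fourier transforms in $x$. The first
extends to $C_b^2$ by cutting off, mollifying and using dominated convergence.

\subsection{Weights and uniqueness}

\begin{Lemma}\label{lem:weights}
{\rm(i)} Admissible weights exist. If $\LL\eta=O(\rho)$, then $\rho$ is
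admissible.

{\rm(ii)} Let $\omega$ be admissible. Then $|\LL v|\le C\omega$ for every
$v\in C^2$ with $|v|+|D^2v|\le\omega$. Moreover, $P_t*\omega\le e^{Ct}\omega$.
\end{Lemma}

\begin{proof}
(i) We have $|\nabla\rho|+|D^2\rho|\le C\rho$. For small $\varepsilon>0$ the
series $\omega=\sum_{k\ge0}\varepsilon^k\nu_1^{*k}*\rho$ converges in $L^1$ and
in $C^2_b$. Its sum inherits this bound, vanishes at infinity, and satisfies
$\nu_1*\omega\le\omega/\varepsilon$.

If $\LL\eta=O(\rho)$, then $\nu_1*\eta\le C\rho$, because $\nu_1*\eta=-\LL\eta$
for $|x|>2$. Since $\rho\le C\eta*\rho$, it follows that
$\nu_1*\rho\le C\rho*\rho\le C\rho$.

(ii) The gradient bound in~\eqref{eq:weight} gives $\omega(x+y)\le C\omega(x)$
for $|y|\le1$. For such $y$ the integrand in~\eqref{eq:operator} is therefore
bounded by $C|y|^2\omega(x)$. The rest of the integral is bounded by
$\nu_1(\R^N)\omega+\nu_1*\omega\le C\omega$. In particular
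$|\LL\omega|\le C\omega$, so~\eqref{eq:generator} yields
$P_t*\omega\le\omega+C\int_0^tP_s*\omega\,ds$, and Gronwall's lemma applies.
\end{proof}

By (ii), all the integrals in~\eqref{eq:weak} converge absolutely. In what
follows $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty(\R^N)$, $0\le\chi\le1$,
and $\chi=1$ in $B_1$.

\begin{Proposition}\label{pro:unique}
A very weak solution $u$ with $u_0=0$ and $f=0$ vanishes almost everywhere.
\end{Proposition}

\begin{proof}
Given $F\in C_c^\infty(Q)$, let
$\varphi(\cdot,t)=-\int_0^\infty P_s*F(\cdot,t+s)\,ds$ for $t\ge0$. This function
is smooth, vanishes for large $t$, and solves $\partial_t\varphi-\LL\varphi=F$
by~\eqref{eq:duhamel}. By Lemma~\ref{lem:weights}(ii), $\varphi$ and each of its
derivatives are $O(\omega)$. By the same lemma the functions
$(\partial_t-\LL)(\chi_n\varphi)$, which converge pointwise to $F$, are
$O(\omega)$ uniformly in $n$. Taking $\zeta=\chi_n\varphi$ in~\eqref{eq:weak} and
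using dominated convergence, we find $\int_QuF=0$.
\end{proof}

\subsection{The initial datum}

\begin{Proposition}\label{pro:datum}
Let $u_0\in L^p(\R^N)$. Then $z(\cdot,t)=P_t*u_0$ is a very weak solution
of~\eqref{eq:main} with $f=0$. For each $\tau>0$ it is bounded and of class
$C^\alpha_\sigma$ in $\R^N\times[\tau,\infty)$. If $[u_0]_\alpha<\infty$, then
$z\in C^\alpha_\sigma(Q)$ with constant $C[u_0]_\alpha$.
\end{Proposition}

\begin{proof}
We have $\|z(\cdot,t)\|_p\le\|u_0\|_p$ and
$\|z(\cdot,t)\|_\infty\le Ct^{-N/(\sigma p)}\|u_0\|_p$.
Multiplying~\eqref{eq:duhamel} by $u_0$ and integrating gives~\eqref{eq:weak}.
By~\eqref{eq:generator} applied to $\eta_r*u_0$, condition~\eqref{eq:hyp} holds
for $z$ with $K=0$. In view of Lemma~\ref{lem:time}(ii), only spatial seminorms
have to be estimated. The last assertion thus follows from
$[z]_\alpha\le[u_0]_\alpha$.

For the remaining one, suppose first that $u_0\in C_c^\infty$ and put
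$g=z-\eta*z$. The function $tg$ is regular on bounded time intervals, vanishes at
$t=0$, and solves $(\partial_t+\LL)(tg)=g$. Since $\eta$ is even, Taylor's
formula for $\eta_r*z$ gives
\[
|\eta_r*g|\le C\|u_0\|_\infty\min\{1,r^{-2}\}
\le C\|u_0\|_\infty r^{\alpha-\sigma}.
\]
Theorem~\ref{th:key} yields $[tg]_\alpha\le C\|u_0\|_\infty$. As also
$[\eta*z]_\alpha\le C\|u_0\|_\infty$, we arrive at
\[
[P_t*u_0]_\alpha\le C(1+t^{-1})\|u_0\|_\infty .
\]
This extends to all $u_0\in L^\infty$ by bounded almost everywhere approximation.
For $u_0\in L^p$ we apply it to $z(\cdot,t)=P_{t/2}*z(\cdot,t/2)$.
\end{proof}

\section{The problem with forcing}\label{sec:forcing}

Existence and regularity are now obtained together, by approximating $f$.

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:regularity}]
Uniqueness follows from Proposition~\ref{pro:unique} by linearity. Let
$f_n\in C_c^\infty(Q)$ be the mollification in space and time, at scale $1/n$, of
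$\chi_n\mathbf 1_{\{2/n<t<n\}}f$. Then
\[
|f_n|\le\|f\|_\infty,\qquad f_n\to f\ \text{ a.e.},\qquad
[f_n]_\alpha\le[f]_\alpha+Cn^{-\alpha}\|f\|_\infty .
\]
Extend $f_n$ by zero to $t\le0$ and define
\[
v_n(\cdot,t)=\int_0^\infty P_s*\LL f_n(\cdot,t-s)\,ds.
\]
By Lemma~\ref{lem:weights}(ii), $v_n$ and each of its derivatives are $O(\omega)$
on bounded time intervals, so $v_n$ is regular there. It vanishes at $t=0$ and,
by~\eqref{eq:duhamel}, solves $\partial_tv_n+\LL v_n=\LL f_n$.
Lemma~\ref{lem:time}(i) shows that it satisfies~\eqref{eq:hyp} with
$K=C[f_n]_\alpha$. The constants in Theorem~\ref{th:key} and
Lemma~\ref{lem:time}(ii) do not depend on the time interval, so
\begin{equation}\label{eq:final}
|v_n(x,t)-v_n(y,s)|\le C[f_n]_\alpha\big(|x-y|^\alpha+|t-s|^{\alpha/\sigma}\big)
\qquad\text{in }\overline Q .
\end{equation}
In particular $|v_n(x,t)|\le C[f_n]_\alpha t^{\alpha/\sigma}$.

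By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly to a
function $v$, which satisfies both bounds with $[f]_\alpha$ in place of
$[f_n]_\alpha$. Since $\LL\zeta\in L^1(Q)$ for every test function, dominated
convergence lets us pass to the limit in~\eqref{eq:weak}. Hence $v$ is a very
weak solution with forcing $\LL f$ and zero initial datum. With $z$ as in
Proposition~\ref{pro:datum}, the function $u=z+v$ is a very weak solution
of~\eqref{eq:main} for every admissible weight, and it has all the stated
properties.
\end{proof}

\section{Nonuniqueness for the isotropic weight}\label{sec:example}

This section serves only to justify our choice of uniqueness class. A bump placed
far away in the direction of an atom of $\mu$ can be small in $L_\rho$ and still
have an effect of order one near the origin. We use such bumps to correct errors
successively, in the manner of Mittag-Leffler's theorem.

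We need Helgason's support theorem~\cite[Chapter~I, Theorem~2.6]{H} in the
following form: \emph{if a function in $C_c(\R^2)$ has integral zero over every
line at distance greater than $R$ from the origin, then it vanishes for $|x|>R$.}

\begin{proof}[Proof of Proposition~\ref{pro:example}]
Give $\mathcal E=C^\infty(\R^2\times\R)$ its usual Fr\'echet topology, and set
\[
D_R=\{|x|\le R,\ |t|\le R\},\qquad
\|v\|_\rho=\sup_t\int|v|\rho\,dx,\qquad q_R(v)=\sup_{D_R}\,\nu_1*|v|.
\]
Say that a sequence $v_j\in C_c^\infty(\R^3)$ \emph{escapes} if
$\|v_j\|_\rho\to0$ and $v_j=0$ for $|x|\le R_j$, where $R_j\to\infty$. Let
$\mathcal K_R$ be the set of limits in $\mathcal E$ of $\LL v_j$, over all
escaping sequences with $\limsup q_R(v_j)\le1$. This set is convex and symmetric,
and a diagonal argument shows that it is closed.

\smallskip
\noindent(i) \emph{$\mathcal K_R$ contains $g(x,t)=\psi(x\cdot e,t)$ whenever
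$|e|=1$, $\psi\in C^\infty(\R^2)$, and $|\psi|\le1$ on $[-R,R]^2$.}
As $\mathcal K_R$ is closed, we may assume that $\psi$ has compact support and
that $e$ is orthogonal to an atom $\theta$ of $\mu$, of mass $a$. Take a
nonnegative $\phi\in C_c^\infty(\R)$ with integral one and put
\[
v_j(x,t)=-a^{-1}j^{1+\sigma}\phi(x\cdot\theta-j)\,g(x,t).
\]
The spatial support of $v_j$ stays within a fixed distance of $j\theta$, so
$\|v_j\|_\rho=O(1/j)$ and the sequence escapes. For $x$ in a bounded set and $j$
large, $\LL v_j=-\int v_j(x+y,t)\,d\nu(y)$, and only points $y=r\theta'$ with
$|r-j|\le C$ and $|\theta'-\theta|\le C/j$ contribute. Separating the atom,
\[
\LL v_j=g\int_\R\Big(1+\frac{s-x\cdot\theta}j\Big)^{-1-\sigma}\phi(s)\,ds
+O\big(\mu\{\theta':0<|\theta'-\theta|\le C/j\}\big).
\]
Each derivative of the remainder obeys a bound of the same form, which tends to
zero. Hence $\LL v_j\to g$ in $\mathcal E$. The same computation for $|v_j|$
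gives $q_R(v_j)\to\sup_{D_R}|g|\le1$.

\smallskip
\noindent(ii) \emph{$\mathcal K_R$ is a neighbourhood of zero.}
Let $G$ be a compactly supported distribution with $|\langle G,g\rangle|\le1$ for
all $g\in\mathcal K_R$. Applying (i) to the functions $\cos(x\cdot\xi+t\tau+b)$
gives $|\widehat G|\le1$. Moreover, $G$ annihilates $\psi(x\cdot e,t)$ if
$\psi=0$ on $[-R,R]^2$, because all multiples of that function lie in
$\mathcal K_R$.

Let $G_\varepsilon$ be the space-time mollification of $G$ at scale
$\varepsilon$. If $\max\{|s|,|t|\}>R+\varepsilon$, the integral of
$G_\varepsilon(\cdot,t)$ over the line $\{x\cdot e=s\}$ is the value of $G$ on a
function of the kind just described, and so it is zero. By the support theorem
$G_\varepsilon$ is supported in $D_{R+\varepsilon}$. Thus $G$ is supported in
$D_R$. Fixing a test function $\beta$ equal to one near $D_R$, we get
\[
|\langle G,g\rangle|=|\langle G,\beta g\rangle|\le\|\widehat{\beta g}\|_1
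\qquad\text{for all }g\in\mathcal E.
\]
By the Hahn--Banach theorem, $\mathcal K_R$ contains the neighbourhood
$\{g:\|\widehat{\beta g}\|_1\le1\}$.

\smallskip
\noindent(iii) \emph{Construction of $u$.}
Put $\tau_n=1+2^{-n}$. We choose $w_n\in C_c^\infty(\R^3)$, vanishing for
$t\le\tau_n$, so that
\[
E_n:=(\partial_t+\LL)(w_0+\dots+w_n)\in2^{-n-1}\mathcal K_{n+1}.
\]
By (ii) we can take for $w_0$ a small multiple of a nonzero test function
supported in $\{|x|<1,\ t>2\}$. Given $w_0,\dots,w_{n-1}$, there is an escaping
sequence with $\LL v_j\to-E_{n-1}$ and $\limsup q_n(v_j)\le2^{-n}$. These
properties persist if we multiply $v_j$ by a fixed smooth function of $t$ with
values in $[0,1]$, equal to $0$ for $t\le\tau_n$ and to $1$ for $t\ge\tau_{n-1}$.
Also $\partial_tv_j\to0$ in $\mathcal E$, since the sequence escapes. By (ii),
the choice $w_n=v_j$ with $j$ large continues the induction and gives
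\[
w_n=0\ \text{ for }|x|\le n,\qquad
\|w_n\|_\rho+q_n(w_n)+\sup_{D_n}|E_n|\le2^{1-n}.
\]

The locally finite sum $u=\sum_nw_n$ is smooth, equals $w_0$ for $|x|<1$, vanishes
for $t\le1$, and has $\|u\|_\rho<\infty$. Furthermore, $\sum_n\nu_1*|w_n|$ is
locally bounded. For a test function $\zeta$ we have $|\LL\zeta|\le\nu_1*|\zeta|$
outside a compact set, so $\sum_n\int_Q|w_n||\LL\zeta|<\infty$ by Fubini's
theorem. Hence $u\LL\zeta\in L^1(Q)$ and
\[
\int_Qu(\partial_t\zeta-\LL\zeta)=-\lim_{n\to\infty}\int_QE_n\zeta=0.\qedhere
\]
\end{proof}

\end{document}
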